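# Cops and Constellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreae proved that connected graphs excluding a fixed minor have bounded cop number. Filtser, Karol, Le, and Lehner conjectured an analog for *induced* minors, in the game where a cop wins by getting within distance 1 of the robber. We do not settle their conjecture in full, but we prove it for two broad families.

The first consists of the region intersection graphs over $H$-minor-free graphs. Here $10|E(H)|$ cops suffice, even in the classical game. This extends both Andreae's theorem and the known bounds for string graphs on surfaces.

The second consists of the induced-minor-free graphs that contain no large *ample constellation*. As a consequence, we prove a conjecture of Clow, on hereditary classes whose sparse members have bounded treewidth, for every such class that does not contain all split graphs. For the remaining classes we obtain a constant bound in the distance-1 game and a logarithmic bound in the classical game.

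## 1 Introduction

**Pursuit in structured graphs.** In the game of Cops and Robber, several cops choose vertices of a connected graph $G$, and then a robber chooses one. The two sides take turns, and in its turn each piece either stays or moves along an edge. For $\rho\in\{0,1\}$, the cops win the *distance-$\rho$ game* if one of them gets within distance $\rho$ of the robber. Let $c_\rho(G)$ be the least number of cops that can force a win. Then $c(G):=c_0(G)$ is the usual cop number, and $c_1(G)\le c(G)$.

Aigner and Fromme [1] showed that one cop can guard a shortest path, and deduced that $c(G)\le 3$ for planar $G$. Andreae [3] bounded the cop number in every proper minor-closed class. Some dense classes behave similarly. Gavenčiak, Gordinowicz, Jelínek, Klavík, and Kratochvíl [12] bounded the cop number of string graphs, and of intersection graphs of curves on any fixed surface; see also [8].

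**Induced minors** offer a common framework for these results. A graph $H$ is an *induced minor* of $G$ if it arises from $G$ by deleting vertices and contracting edges. Each of the classes above excludes some induced minor. Filtser, Karol, Le, and Lehner [11] proved that excluding an $h$-vertex induced minor gives $c(G)\le O(h\sqrt{n\log n})$ for $n$-vertex graphs, and they proposed the following.

**Conjecture 1** ([11]). *For every graph $H$, the parameter $c_1$ is bounded on connected $H$-induced-minor-free graphs.*

Andreae's strategy meets an obstacle here. Cops on a shortest path $P$ of the robber's territory protect the neighbors of $P$ inside that territory. A vertex $b$ on the boundary of the territory may also be adjacent to $P$, but it can act as a shortcut, so these cops need not protect it. Hence the older cops responsible for $b$ cannot leave. Yet $b$ is of little use for building an induced minor, because it has an unwanted neighbor on $P$.

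We give two ways around this obstacle. Each needs an additional hypothesis, and Conjecture 1 remains open in general.

**Region intersection graphs.** A graph $G$ is a *region intersection graph over* a graph $\Gamma$ if there are nonempty connected subgraphs $(\Gamma_v: v\in V(G))$ of $\Gamma$, called *regions*, such that distinct $u,v$ are adjacent exactly when $\Gamma_u$ and $\Gamma_v$ share a vertex. Lee [13] introduced these graphs and observed that if $\Gamma$ is $H$-minor-free, then $G$ excludes the 1-subdivision of $H$ as an induced minor. They are the standard source of induced-minor-free classes, although Bonnet and Hickingbotham [4] showed that there are others.

**Theorem 1.1.** *Let $H$ be a graph without isolated vertices, and let $G$ be a connected region intersection graph over an $H$-minor-free graph. Then $c(G)\le 10|E(H)|$.*

The proof, in Part I, cuts the regions down to the robber's territory, as is done for strings in [12]. It replaces the topological part of that argument by a partial minor model in the host graph, in the manner of Andreae [3] and of Alon, Seymour, and Thomas [2].

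**Constellations.** Our second result needs no representation of the graph. We use terminology of Chudnovsky, Hajebi, and Spirkl [6].

**Definition 1.2.** A *$k$-constellation* in $G$ consists of an independent set $B$ of size $k$ and $k$ induced paths in $G-B$, pairwise disjoint and with no edges between them, such that every vertex of $B$ has a neighbor on every path. It is *ample* if no vertex on these paths has two neighbors in $B$.

A *split graph* is a graph whose vertex set is the union of a clique and an independent set.

**Theorem 1.3.** *Fix a graph $H$ and an integer $k$. Let $G$ be a connected $H$-induced-minor-free graph on $n\ge2$ vertices with no ample $k$-constellation. Then:*

1. *$c_1(G)\le O_{H,k}(1)$;*
2. *$c(G)\le O_{H,k}(\log n)$;*
3. *if $G$ excludes a split graph $\Sigma$ as an induced subgraph, then $c(G)\le O_{H,k,\Sigma}(1)$.*

In the proof, given in Part II, the cops maintain a bounded number of nested barriers. If every barrier keeps a boundary vertex adjacent to it alone, we find $H$ as an induced minor. So the boundary of some barrier eventually becomes dominated by newer paths. Once this has happened $k$ times, the absence of ample constellations lets a few stationary cops take over that boundary. Their number does not depend on the size of the barrier they replace, and this keeps the total bounded.

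Theorem 1.3 does not subsume Theorem 1.1: the grids of Pohoata [15] and Davies [9] are arbitrarily large ample constellations, and they are string graphs.

**Hereditary classes.** Clow proposed the following criterion for bounded cop number.

**Conjecture 2** ([7, Conjecture 4.2]). *Let $\mathscr C$ be a hereditary class such that, for every $t$, the $(K_t,K_{t,t})$-free graphs in $\mathscr C$ have bounded treewidth. Then the connected graphs in $\mathscr C$ have bounded cop number.*

These classes may contain arbitrarily large cliques and bicliques. They include every hereditary class in which treewidth is bounded by a function of the clique number. Theorem 1.3 applies to all of them.

**Theorem 1.4.** *Conjecture 2 holds for every class that does not contain all split graphs. Moreover, if $\mathscr C$ is any class satisfying its hypothesis, then every connected $G\in\mathscr C$ on $n\ge2$ vertices has $c_1(G)\le O_{\mathscr C}(1)$ and $c(G)\le O_{\mathscr C}(\log n)$.*

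We were not able to remove the logarithm for classes containing all split graphs. It enters only through Lemma 4.2.

## 2 Preliminaries

### 2.1 Graphs

All graphs are finite and simple. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all its neighbors, and $N(X):=N[X]\setminus X$. Sets $X,Y$ are *anticomplete* if $Y\cap N[X]=\emptyset$. A set is *connected* if it is nonempty and induces a connected graph. We identify a path with its vertex set when convenient.

A *model* of $H$ in $G$ assigns pairwise disjoint connected sets to the vertices of $H$, so that adjacent vertices receive sets joined by an edge. It is *induced* if nonadjacent vertices receive anticomplete sets. The graph $H$ is a minor (an induced minor) of $G$ exactly when it has a model (an induced model) in $G$.

We write $K_h^{(1)}$ for the 1-subdivision of $K_h$. Every graph on at most $h$ vertices is an induced minor of $K_h^{(1)}$, and so is its 1-subdivision.

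### 2.2 Set systems

A set system *shatters* a set $A$ if every subset of $A$ is the intersection of $A$ with a member of the system. Its *VC-dimension* is the largest size of a shattered set. By the Sauer–Shelah lemma, a system on $M$ points that shatters no set of size $e$ has at most $(M+1)^e$ members. We also use the following approximation theorem.

**Theorem 2.1** ([16, 14]). *For every $\varepsilon>0$ there is a number $a(\varepsilon)$ with the following property. Consider a set system of VC-dimension at most $d$, where $d\ge1$, on a finite set with a probability measure $\mu$. Then some probability measure $\mu'$ supported on at most $a(\varepsilon)d$ points satisfies $|\mu(A)-\mu'(A)|\le\varepsilon$ for every member $A$ of the system.*

### 2.3 Following a shadow

The next lemma is the argument of Aigner and Fromme [1], in the five-cop form due to Chiniforooshan [5].

**Lemma 2.2.** *Let $p_0,\dots,p_\ell$ be a walk in a connected graph $G$. Let $W\subseteq V(G)$, and let $f\colon W\to\mathbb Z$ differ by at most 1 on adjacent vertices. As long as the robber stays in $W$, five cops can ensure the following from some round on: after each of their moves, they occupy every $p_i$ with $|i-f(r)|\le2$, where $r$ is the robber's position.*

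*Proof.* For each $e\in\{-2,\dots,2\}$, one cop has the target index $\tau=\min(\ell,\max(0,f(r)+e))$. This index changes by at most 1 per round.

The cop first walks to $p_0$. From then on, he moves to $p_\tau$ if his index differs from $\tau$ by at most 1, and otherwise he increases his index by 1. Until he first reaches the target, his index is at most $\tau$ before each of his moves. So he reaches it within $\ell+1$ rounds, and afterwards he stays on it. ∎

# Part I. Region intersection graphs

## 3 Andreae's strategy in the host graph

Let $G$ be connected and represented by regions $(\Gamma_v)$ in $\Gamma$. Delete from $\Gamma$ every vertex and every edge that lies in no region. This creates no new minors and leaves $\Gamma$ connected. A robber at $r$ is *inside* a set $C\subseteq V(\Gamma)$ if $V(\Gamma_r)\subseteq C$.

### 3.1 Sealing a connected set

Let $X\subseteq C\subseteq V(\Gamma)$. A group of cops *seals $X$ within $C$* if, as long as the robber has stayed inside $C$, they guarantee the following:

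> If the robber moves from $r$ to $r'$ (possibly $r'=r$), and some path of $\Gamma_{r'}$ with all vertices in $C$ joins $\Gamma_r$ to $X$, then he is captured in the next move.

**Lemma 3.1.** *Let $C\subseteq V(\Gamma)$ be connected and let $\emptyset\ne T\subseteq C$. There is a connected set $X$ with $T\subseteq X\subseteq C$ such that, if the robber stays inside $C$, then $5|T|$ cops can seal $X$ within $C$ after finitely many rounds.*

*Proof.* A *piece* is a pair $(v,K)$, where $v\in V(G)$ and $K$ is a component of the subgraph of $\Gamma_v$ induced by its vertices in $C$. We call $v$ the *owner* of the piece. Let $J$ be the intersection graph of the pieces. Every vertex and edge of $\Gamma[C]$ lies in a piece, so $J$ is connected.

Fix a piece $\pi_0$. For each $y\in T$, take a shortest path in $J$ from $\pi_0$ to a piece containing $y$. Let $X$ be the union of the vertex sets of all pieces on these paths. Then $X$ is connected and $T\subseteq X\subseteq C$.

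Let $W$ be the set of $r\in V(G)$ with $V(\Gamma_r)\subseteq C$. For $r\in W$ the pair $(r,\Gamma_r)$ is a piece, and we let $f(r)$ be its distance from $\pi_0$ in $J$. This function differs by at most 1 on adjacent vertices of $W$. For each chosen path $\pi_0,\dots,\pi_\ell$, the owners $p_0,\dots,p_\ell$ form a walk in $G$. We assign five cops to this walk, using Lemma 2.2.

Suppose these cops are in place and the robber moves from $r\in W$ to $r'$. Suppose also that a path of $\Gamma_{r'}$ within $C$ joins $\Gamma_r$ to $X$, say to the piece $\pi_i$ of one of the chosen paths. This path of $\Gamma_{r'}$ lies in a single piece, which meets both $\Gamma_r$ and $\pi_i$. Hence $|f(r)-i|\le2$, and a cop stands on $p_i$. The regions of $p_i$ and $r'$ intersect, so this cop captures the robber. ∎

### 3.2 Iteration

*Proof of Theorem 1.1.* Reserve $5\deg_H(u)$ cops for each $u\in V(H)$. This gives $10|E(H)|$ cops in total. We maintain a set $U\subseteq V(H)$, sets $X_u\subseteq C_u\subseteq V(\Gamma)$ for $u\in U$, and a set $C\subseteq V(\Gamma)$ such that:

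- $(X_u:u\in U)$ is a model of $H[U]$ in $\Gamma$;
- $C$ is the vertex set of a component of $\Gamma-\bigcup_{u\in U}X_u$, and the robber is inside $C$;
- for each $u\in U$, the set $X_u$ has a neighbor in $C$, we have $C\subseteq C_u$, and the cops of $u$ seal $X_u$ within $C_u$.

Initially $U=\emptyset$ and $C=V(\Gamma)$.

These conditions confine the robber. Indeed, suppose he moves from $r$ to a vertex $r'$ whose region is not contained in $C$. Follow a path of $\Gamma_{r'}$ from $\Gamma_r$ until it first leaves $C$. It ends in some $X_u$ and is contained in $C\cup X_u\subseteq C_u$. So he is captured.

As $\Gamma$ is $H$-minor-free, there is $w\in V(H)\setminus U$. For each neighbor $u\in U$ of $w$, put into $T$ a vertex of $C$ adjacent to $X_u$. If $w$ has no neighbor in $U$, let $T$ consist of any one vertex of $C$. Then $1\le|T|\le\deg_H(w)$.

Apply Lemma 3.1 with the cops of $w$, obtaining $X_w$, and put $C_w:=C$. The sets $X_u$ now form a model of $H[U\cup\{w\}]$. Once $X_w$ is sealed, the robber must move to a vertex whose region lies in $C\setminus X_w$, or be captured.

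Let $C'$ be the vertex set of the component of $\Gamma[C\setminus X_w]$ containing his region. Add $w$ to $U$. Then remove from $U$ every $u$ for which $X_u$ has no neighbor in $C'$, and release its cops. The three conditions hold with $C'$ in place of $C$. Since $|C'|<|C|$, the robber is eventually captured. ∎

# Part II. Graphs without ample constellations

In Sections 4 and 5 we fix integers $h,k\ge2$ and a connected graph $G$ on $n\ge2$ vertices. We assume that $G$ has no $K_h^{(1)}$ induced minor and no ample $k$-constellation.

## 4 Covering a screened set

Let $p\ge1$. A *$p$-screen* of $S\subseteq V(G)$ consists of $k$ families, each of at most $p$ induced paths in $G-S$, such that:

- paths from different families are anticomplete;
- for each family, every vertex of $S$ has a neighbor on one of its paths.

Fix a set $S$ with a $p$-screen, and let $F$ be the set of vertices on the paths of the screen. The graph $G[F]$ is $2p$-colorable: use two colors for each path of a family, and reuse the colors between families. Put $m:=kp^k$.

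**Lemma 4.1.** *Every independent set of $m$ vertices of $S$ contains two vertices with a common neighbor in $F$. Consequently, there is $D\subseteq S$ with $|D|<m$ such that every vertex of $S$ is within distance 2 of $D$.*

*Proof.* For each vertex of the independent set, choose from each family a path on which it has a neighbor. There are at most $p^k$ possible choices, so some $k$ vertices make the same one. Together with the chosen paths they form a $k$-constellation. It is not ample, which proves the first assertion.

For the second, let $D$ be a maximal subset of $S$ whose vertices are pairwise at distance at least 3 in $G$. ∎

Lemma 4.1 suffices for the distance-1 game. For the classical game we need to dominate $S$. The *dimension* of the screen is the least $d\ge1$ such that both set systems
$$\{N(b)\cap F: b\in S\}\qquad\text{and}\qquad\{N(v)\cap S: v\in F\}$$
have VC-dimension at most $d$. The next proof combines duality, sampling, and Ramsey's theorem, in the spirit of Ding, Seymour, and Winkler [10].

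**Lemma 4.2.** *If the screen has dimension $d$, then there is $D\subseteq S\cup F$ with $S\subseteq N[D]$ and $|D|\le O_{h,k,p}(d)$.*

*Proof.* Choose $r$ so that every coloring of the edges of $K_r$ with $2p+1$ colors has a monochromatic clique on $\max(m,h)$ vertices. Put $\varepsilon:=r^{-3}$.

We try to construct sets $A_1,\dots,A_r\subseteq S$, each of size at most $a(\varepsilon)d$, and probability measures $\mu_i$ on $A_i$. Given $A_1,\dots,A_{i-1}$, let
$$S_i:=S\setminus N[A_1\cup\dots\cup A_{i-1}].$$
If $S_i$ is empty, take $D:=A_1\cup\dots\cup A_{i-1}$. Otherwise, the minimax theorem gives one of two outcomes.

- *Some probability measure $\nu$ on $F$ has $\nu(N(b)\cap F)\ge\varepsilon$ for all $b\in S_i$.* Apply Theorem 2.1 to $\nu$ with error $\varepsilon/2$. The support of the resulting measure dominates $S_i$. Adding it to $A_1\cup\dots\cup A_{i-1}$ gives the required set $D$.
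- *Some probability measure $\mu$ on $S_i$ has $\mu(N(v)\cap S_i)<\varepsilon$ for all $v\in F$.* Apply Theorem 2.1 to $\mu$ with error $\varepsilon$. This gives a measure $\mu_i$ with support $A_i\subseteq S_i$ such that $\mu_i(N(v)\cap A_i)<2\varepsilon$ for all $v\in F$.

It remains to show that the second outcome cannot occur $r$ times. Suppose it does, and sample $b_i$ from $\mu_i$ independently for $i=1,\dots,r$. The sets $A_i$ are pairwise anticomplete, so the $b_i$ are distinct and pairwise nonadjacent.

Fix an ordering of $F$. When $b_i$ and $b_j$ have a common neighbor in $F$, let $v_{ij}$ be the first one. For $l\notin\{i,j\}$, the choice of $b_l$ is independent of $(b_i,b_j)$. Hence the probability that $v_{ij}$ exists and is adjacent to $b_l$ is less than $2\varepsilon$. Since $3\binom r3\cdot2\varepsilon<1$, we can fix an outcome in which each $v_{ij}$ has exactly two neighbors among $b_1,\dots,b_r$.

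Take a proper $2p$-coloring of $G[F]$. Give the pair $ij$ the color of $v_{ij}$, or an extra color if $v_{ij}$ does not exist. By Lemma 4.1, there is no clique on $m$ vertices in the extra color. So there are $h$ indices for which all the $v_{ij}$ exist and have the same color. These $v_{ij}$ are distinct and pairwise nonadjacent. Together with the corresponding $b_i$ they induce $K_h^{(1)}$, a contradiction. ∎

**Lemma 4.3.** *The dimension of the screen is at most $\log_2 n$. If $G$ excludes a split graph $\Sigma$ as an induced subgraph, then it is $O_{h,p,\Sigma}(1)$.*

*Proof.* The first bound holds because each of the two systems has at most $n$ members.

For the second, let $e:=\max(h,|V(\Sigma)|)$ and choose $M$ with $2^M>2p(M+1)^e$. Choose $M'$ so that every graph on $M'$ vertices has a clique or an independent set of size $M$.

Suppose the neighborhoods of vertices of $F$ shatter a set of $M'$ vertices of $S$. Then they shatter a set $A$ of size $M$ that is a clique or is independent. Some color class $F'$ of $G[F]$ has more than $(M+1)^e$ distinct neighborhoods in $A$. By the Sauer–Shelah lemma, the neighborhoods of vertices of $F'$ shatter a set $A'\subseteq A$ of size $e$.

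If $A'$ is independent, then $G[A'\cup F']$ contains an induced $K_h^{(1)}$. If $A'$ is a clique, then it contains an induced $\Sigma$. To see this, embed the clique of $\Sigma$ in $A'$, and give each remaining vertex of $\Sigma$ its own unused element of $A'$. Represent that vertex by a member of $F'$ whose neighbors in $A'$ are the required clique vertices and this one element. The representatives are distinct and pairwise nonadjacent. Both cases are contradictions.

Finally, suppose the neighborhoods of vertices of $S$ shatter a set of $2^{M'}$ vertices of $F$. Label these vertices by the subsets of $\{1,\dots,M'\}$. For each $i$, choose a vertex of $S$ adjacent to exactly those whose label contains $i$. The chosen $M'$ vertices are shattered by the neighborhoods of vertices of $F$, which we have just ruled out. ∎

## 5 The strategy

Fix $\rho\in\{0,1\}$ and consider the distance-$\rho$ game. Let $q$ be a function with the following property:

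> **(Q)** If $S$ has a $p$-screen with vertex set $F$, then there is $D\subseteq S\cup F$ with $|D|\le q(p)$ such that every vertex of $S$ is within distance $1+\rho$ of $D$.

### 5.1 Guards, towers, and fences

We use two kinds of *guards*. Each has a *support* and a *domain*. As long as the robber has stayed in its domain, a guard captures him if he moves to a vertex that it *protects*.

- A *sentry* is one cop standing on a vertex $v$. Its support is $\{v\}$, its domain is $V(G)$, and it protects all vertices within distance $1+\rho$ of $v$.
- A *patrol* consists of five cops. Its domain is a connected set $W$, its support is a shortest path $P=p_0\dots p_\ell$ of $G[W]$, and it protects $N[P]\cap W$.

A patrol follows Lemma 2.2, with $f$ the distance from $p_0$ in $G[W]$. If the robber moves from $r\in W$ to a vertex of $N[p_i]\cap W$, then $|f(r)-i|\le2$, so a cop stands on $p_i$ and captures him. The support of a patrol is an induced path of $G$.

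A *territory* is a connected set $R$ that contains the robber, lies in the domain of every guard in place, and has every vertex of $N(R)$ protected. The robber cannot leave a territory without being captured. Below we always assume that he has not yet been captured.

Suppose that $R$ is a territory and we *post* a guard with support $Y$ and with domain containing $R$. After finitely many rounds the guard is in place, and after one more move the robber is in $R\setminus N[Y]$. We take the component of $G[R\setminus N[Y]]$ containing him as the new territory $R'$. Every vertex of $N(R')\cap R$ lies in $N[Y]$ and is protected by the new guard.

**Definition 5.1.** A *tower of height $j$* over a territory $R$ is a sequence of pairs of vertex sets $(Z_1,X_1),\dots,(Z_j,X_j)$ such that for every $i$:

- **(T1)** $Z_i$ is connected and $Z_i\subseteq X_i\subseteq N[Z_i]$;
- **(T2)** $Z_i$ is anticomplete to $X_1\cup\dots\cup X_{i-1}$, and every vertex of $X_i$ lies in at most one of $N[X_1],\dots,N[X_{i-1}]$;
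- **(T3)** $X_i$ is anticomplete to $R$.

The *rim* of $X_i$ is $B_i:=N(X_i)\setminus N[X_1\cup\dots\cup X_{i-1}]$.

A tower over $R$ is also a tower over every territory contained in $R$.

**Definition 5.2.** Fix a tower of height $j$ over $R$, and let $R'\subseteq R$ be a territory. Let $\mathcal F$ be a set of guards in place, and let $Y$ be the union of their supports. We call $\mathcal F$ a *fence from $R$ to $R'$* if:

- **(F1)** $R'$ is anticomplete to $Y$, and every vertex of $N(R')\cap R$ lies in $N[Y]$ and is protected by a guard of $\mathcal F$;
- **(F2)** the path of every patrol of $\mathcal F$ is contained in $R$;
- **(F3)** every sentry of $\mathcal F$ stands in $N[P]$ for the path $P$ of some patrol of $\mathcal F$, and in at most one of $N[X_1],\dots,N[X_j]$.

The fence *hides* $X_i$ if
$$B_i\cap N(R')\subseteq N[X_{i+1}\cup\dots\cup X_j\cup Y].$$

We use four immediate facts. The empty set is a fence from $R$ to $R$. A fence remains a fence if we remove the last pair of the tower. The union of a fence from $R$ to $R'$ and a fence from $R'$ to $R''$ is a fence from $R$ to $R''$. Posting a further guard that respects (F2) and (F3) extends a fence to the new territory.

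Call an integer $j\ge0$ *$(p,s)$-good* if the following holds for every territory $R$ and every tower of height $j$ over $R$:

> Keeping the existing guards in place, and using at most $p$ new patrols and $s$ new sentries at any time, the cops can in finitely many rounds either capture the robber, or reach a position in which the new guards in place form a fence from $R$ that hides some $X_i$.

A tower of height 0 has nothing to hide. So if 0 is $(p,s)$-good, then $5p+s$ cops capture the robber.

### 5.2 Tall towers

**Lemma 5.3.** *Let $L:=\binom{2h}{h}\binom h2$. Then $2h$ is $(2hL,2hL)$-good.*

*Proof.* Fix a tower of height $2h$ over $R$. Starting from the empty fence, we proceed in stages. Let $R'$ be the current territory, and let $Y$ be the union of the supports of the current fence. If this fence hides some $X_i$, we stop.

Otherwise, for each $i\le 2h$ choose
$$b_i\in\bigl(B_i\cap N(R')\bigr)\setminus N[X_{i+1}\cup\dots\cup X_{2h}\cup Y].$$
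Then $b_i$ lies in $N[X_l]$ exactly for $l=i$. Choose a neighbor $z_i\in R'$ of $b_i$ and a shortest $z_1$–$z_i$ path in $G[R']$. Post patrols with domain $R'$ on these $2h$ paths, and then sentries on the vertices $b_i$. This extends the fence.

It suffices to show that these choices cannot be made in $L$ stages. Suppose they can. Let $b_i^r$ be the vertices chosen in stage $r$, and let $Q^r$ be the union of the paths of that stage. By (F1) and the choice of the $b_i^r$, the sets $Q^r\cup\{b_1^r,\dots,b_{2h}^r\}$ are pairwise anticomplete. By (T3), they are disjoint from every $X_i$.

For each $r$ and $i$, choose a neighbor $x_i^r\in X_i$ of $b_i^r$. For each $r$, form a graph on $\{1,\dots,2h\}$ by joining $i$ to $l<i$ whenever $x_i^r\in N[X_l]$. By (T2), every index has at most one smaller neighbor. So this graph is a forest, and it has an independent set $I_r$ of size $h$.

By the choice of $L$, some set $I$ equals $I_r$ for $\binom h2$ stages $r$. Assign these stages bijectively to the pairs of elements of $I$. We now define an induced model of $K_h^{(1)}$.

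- To $i\in I$ assign the set $A_i$ consisting of $Z_i$ and the vertices $x_i^r$ of the selected stages. It is connected by (T1). If $l<i$ and $l\in I$, then $A_i$ is anticomplete to $X_l\supseteq A_l$, by (T2) and the choice of $I$.
- To the pair $\{i,l\}$ with stage $r$ assign the connected set $Q^r\cup\{b_i^r,b_l^r\}$. It has neighbors in $A_i$ and in $A_l$. It is anticomplete to every other $X_{i'}$, and hence to $A_{i'}$.

The sets assigned to different pairs are anticomplete, as noted above. This induced model contradicts our assumption on $G$. ∎

### 5.3 Replacing a fence

**Lemma 5.4.** *If $j+1$ is $(p,s)$-good, where $j\ge0$ and $p\ge1$, then $j$ is $(3kp+1,\;2ks+2q(p))$-good.*

*Proof.* Fix a tower of height $j$ over $R$. We repeat the three steps below. At the start of each repetition, the new guards form a fence $\mathcal F$ from $R$ with at most $kp$ patrols and at most $ks+q(p)$ sentries. Initially $\mathcal F$ is empty.

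*Step 1: extending the tower.* Post a patrol with domain $R$ whose path is a single vertex $z$ of the current territory. For each earlier patrol of $\mathcal F$, post a patrol with domain $R$ along a shortest path in $G[R]$ from $z$ to a vertex of its support. Add these guards to $\mathcal F$. It now has at most $2kp+1$ patrols. Call the resulting territory $R_1$.

Let $Z_{j+1}$ be the union of the patrol paths of $\mathcal F$, and let $X_{j+1}$ be the union of all its supports. Then $Z_{j+1}$ is a connected subset of $R$. By (F1)–(F3), appending $(Z_{j+1},X_{j+1})$ gives a tower of height $j+1$ over $R_1$. Moreover,
$$N(R_1)\cap R\subseteq B_{j+1}.\tag{1}$$
Indeed, by (F1) such a vertex lies in $N[X_{j+1}]$ but not in $X_{j+1}$. Since it belongs to $R$, it lies in no $N[X_i]$ with $i\le j$.

*Step 2: hiding repeatedly.* For $r=1,\dots,k$, apply the assumed strategy to the extended tower over $R_r$, keeping all earlier guards in place. Unless the robber is captured, this yields a fence $\mathcal F_r$ from $R_r$ to a territory $R_{r+1}$. It has at most $p$ patrols and $s$ sentries. Let $Y_r$ be the union of its supports.

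Suppose that $\mathcal F_r$ hides some $X_i$ with $i\le j$. Then $\mathcal F\cup\mathcal F_1\cup\dots\cup\mathcal F_r$ is a fence from $R$ to $R_{r+1}$ whose supports cover $X_{j+1}\cup Y_r$. So it hides $X_i$ in the original tower, and we stop. Otherwise, each of $\mathcal F_1,\dots,\mathcal F_k$ hides $X_{j+1}$.

*Step 3: releasing $\mathcal F$.* Put
$$S^*:=N(R_{k+1})\cap(R\setminus R_1).$$
Since $R_{k+1}\subseteq R_r\subseteq R_1$, we have $S^*\subseteq N(R_r)$ for all $r\le k+1$. In particular, $S^*\subseteq B_{j+1}$ by (1). As each $\mathcal F_r$ hides $X_{j+1}$,
$$S^*\subseteq N[Y_r]\qquad\text{for } r=1,\dots,k.\tag{2}$$

Let $S$ consist of the vertices of $S^*$ that are not protected by any sentry of $\mathcal F_1\cup\dots\cup\mathcal F_k$. The patrol paths of these fences lie in $R_1$, so they avoid $S$. By (2), every vertex of $S$ has a neighbor on a patrol path of each $\mathcal F_r$. Paths of different fences are anticomplete, because $R_{r+1}$ is anticomplete to $Y_r$. Thus these paths form a $p$-screen of $S$.

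Take $D$ as in (Q) and post sentries on $D$. Let $R''$ be the resulting territory. Let $\mathcal F'$ consist of these sentries together with $\mathcal F_1,\dots,\mathcal F_k$.

**Claim 5.5.** *$\mathcal F'$ is a fence from $R$ to $R''$ for the original tower.*

*Proof.* Condition (F2) is inherited, and so is (F3) for the sentries of $\mathcal F_1,\dots,\mathcal F_k$. Every vertex of $D$ lies on a path of the screen or has a neighbor on one. It also lies in $R$, and so in none of $N[X_1],\dots,N[X_j]$. This proves (F3).

By construction, $R''$ is anticomplete to all supports of $\mathcal F'$. Consider $b\in N(R'')\cap R$. There are three cases.

- If $b\in R_{k+1}$, then $b\in N[D]$, and a new sentry protects it.
- If $b\in R_r\setminus R_{r+1}$ for some $r\le k$, then $b\in N(R_{r+1})\cap R_r$, and (F1) for $\mathcal F_r$ applies.
- If $b\notin R_1$, then $b\in S^*$, and $b\in N[Y_1]$ by (2). Either a sentry of some $\mathcal F_r$ protects $b$, or $b\in S$ and a sentry on $D$ does.

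This proves (F1). ⌟

The vertices of $N(R'')\setminus R$ lie in $N(R)$ and are protected by the original guards. Hence $R''$ remains a territory when we release all guards of $\mathcal F$. The fence $\mathcal F'$ has at most $kp$ patrols and at most $ks+q(p)$ sentries, so we can start the next repetition with it.

Every repetition takes finitely many rounds, and Step 1 removes $z$ from the territory. Therefore the process ends, either with a capture or in Step 2. At any time it uses at most $(2kp+1)+kp$ new patrols and at most $2(ks+q(p))$ new sentries. ∎

### 5.4 Iteration

*Proof of Theorem 1.3.* We may assume $k\ge2$. Put $h:=\max(2,|V(H)|)$, so that $G$ has no $K_h^{(1)}$ induced minor. Define
$$p_{2h}=s_{2h}:=2hL,\qquad p_j:=3kp_{j+1}+1,\qquad s_j:=2ks_{j+1}+2q(p_{j+1})\quad(0\le j<2h).$$
By Lemmas 5.3 and 5.4, every $j\le2h$ is $(p_j,s_j)$-good. Applying this to the empty tower over $V(G)$ gives $c_\rho(G)\le5p_0+s_0$.

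The numbers $p_j$ depend only on $h$ and $k$. Hence
$$c_\rho(G)\le O_{h,k}\Bigl(1+\max_{1\le j\le2h}q(p_j)\Bigr).$$

For $\rho=1$, Lemma 4.1 allows $q(p)=kp^k$, which proves the first assertion. For $\rho=0$, Lemmas 4.2 and 4.3 allow $q(p)=O_{h,k,p}(\log n)$ in general, and $q(p)=O_{h,k,p,\Sigma}(1)$ when $\Sigma$ is excluded. This proves the other two. ∎

## 6 Hereditary classes

It remains to verify the hypotheses of Theorem 1.3 for the classes in Conjecture 2. The sparse graphs found below exclude $K_{11}$ and $K_{11,11}$ even as subgraphs. So it does not matter whether "free" refers to subgraphs or to induced subgraphs.

**Lemma 6.1.** *Let $\mathscr C$ be a hereditary class whose $(K_{11},K_{11,11})$-free members have treewidth less than $w$. Then no graph in $\mathscr C$ has an ample $w$-constellation, and for some $h=h(w)$ no graph in $\mathscr C$ has $K_h^{(1)}$ as an induced minor.*

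*Proof.* Call a graph *thin* if its vertices of degree at least 10 form an independent set. A thin graph contains neither $K_{11}$ nor $K_{11,11}$. So every thin induced subgraph of a graph in $\mathscr C$ has treewidth less than $w$.

An ample $w$-constellation induces a thin graph, since its path vertices have degree at most 3 there. Contracting its paths gives $K_{w,w}$, which has treewidth $w$. This proves the first assertion.

For the second, let $J$ be a connected graph of maximum degree 3 and treewidth at least $w$, such as a large wall, and put $h:=|V(J)|$. Suppose that $G\in\mathscr C$ has $K_h^{(1)}$ as an induced minor. Then $G$ has an induced model of the 1-subdivision of $J$. Denote its sets by $A_u$ for $u\in V(J)$ and $A_{uv}$ for $uv\in E(J)$.

First we shrink each $A_{uv}$ to a single vertex. Take a shortest path in $G[A_{uv}]$ from $N(A_u)$ to $N(A_v)$. Keep its last vertex, denoted $s_{uv}$, as the new $A_{uv}$, and add its other vertices to $A_u$. Those vertices have no neighbor in $A_v$, so the model remains induced.

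Next, in each $A_u$ choose one neighbor of each of the at most three vertices $s_{uv}$. Replace $A_u$ by the union of shortest paths in $G[A_u]$ from one chosen vertex to the others, or by that vertex if it is the only one. We again have an induced model.

A vertex of $A_u$ has at most three neighbors on a shortest path of $G[A_u]$, and we kept at most two such paths. So in the subgraph induced by the final model, every vertex other than the $s_{uv}$ has degree at most $6+3=9$. The vertices $s_{uv}$ are pairwise nonadjacent. This subgraph is therefore thin. It contains $J$ as a minor and so has treewidth at least $w$, a contradiction. ∎

*Proof of Theorem 1.4.* By Lemma 6.1, Theorem 1.3 applies to every connected graph of $\mathscr C$ on at least two vertices, with $H$ and $k$ depending only on $\mathscr C$. Its first two assertions give the general bounds. If some split graph $\Sigma$ is not in $\mathscr C$, then by heredity no member of $\mathscr C$ contains an induced $\Sigma$, and the third assertion bounds the cop number. ∎
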